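\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\hM}{\widehat M}
\newcommand{\pa}{\partial}
\newcommand{\Wi}{W^{\infty,\infty}}
\newcommand{\Hul}{H^m_{0,\mathrm{ul}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Domains of elliptic regularity]{The domains on which the
Dirichlet problem is regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all open subsets of a manifold with bounded geometry, and
in particular of $\RR^n$, on which the Dirichlet problem with smooth
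data has solutions with bounded derivatives of all orders. Nothing is
assumed about the boundary. For the Laplacian, this happens if, and
only if, the domain has, up to a polar set, a uniformly smooth defining
function whose Hessian is \emph{non-positive and non-zero} at its
critical points on the boundary, including those at infinity. On these
domains, every strongly elliptic system, of any order, satisfies the
classical estimates in the unweighted Sobolev spaces, with no loss of
derivatives. The class contains many cusps, pinched layers, and
collapsing families. The condition is also necessary for the Sobolev
estimates whenever $H^\infty\subset L^\infty$, and an example shows
that this proviso is needed. As a consequence, a domain has bounded
geometry if, and only if, it satisfies elliptic regularity and the
Sobolev inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

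We determine the open sets on which the regularity theorem for the
Dirichlet problem is true. For a strongly elliptic operator $P$ of
order $2m$ on a smooth, bounded domain $\Omega$, that theorem says that
a solution of
\begin{equation*}
 Pu=f\ \text{ in }\Omega,\qquad u\in H^m_0(\Omega),
\end{equation*}
has $2m$ more derivatives than $f$, up to the boundary
\cite{ADN,Nirenberg}.

Gro{\ss}e and Nistor \cite{GN} studied second order problems on
manifolds with boundary and bounded geometry, and they characterized
the \emph{boundary conditions} for which regularity holds there. Their
paper ends with a domain of unbounded geometry on which regularity
fails for the Dirichlet Laplacian. This raises the complementary
problem of characterizing the \emph{domains}. Bounded geometry cannot be
the answer, since regularity survives at certain cusps
\cite{Dauge2,Ibuki}.

Let $(\hM,g)$ be a Riemannian manifold of dimension $n\ge2$, without
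boundary and with bounded geometry, and let $\Omega\subset\hM$ be any
open set. We write $\Wi(\Omega)$ for the smooth functions on $\Omega$
all of whose covariant derivatives are bounded, and
$\Delta=\operatorname{tr}\nabla^2$.

\begin{definition}\label{def.adm}
Let $w\in\Wi(\Omega)$ be a positive function whose extension by zero is
continuous on $\hM$, and put
\begin{equation*}
 \rho:=\big(w+|\nabla w|^2\big)^{1/2}.
\end{equation*}
We call $w$ an \emph{admissible defining function} if there is $c>0$
such that, for every $\epsilon>0$,
\begin{equation}\label{eq.adm}
 \nabla^2w\le\epsilon g\quad\text{and}\quad\Delta w\le-c
 \qquad\text{wherever $\rho$ is sufficiently small.}
\end{equation}
We call $\Omega$ \emph{admissible} if it has such a function.
\end{definition}

If $\overline\Omega$ is compact and $w$ is smooth near
$\overline\Omega$, then \eqref{eq.adm} says that the Hessian of $w$ is
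non-positive and non-zero at each boundary point where $dw=0$. The
function $w$ is not required to solve any equation. The case
$\inf\rho>0$ is that of bounded geometry (Remark~\ref{rem.bg}).

In the following theorem, $P$ ranges over the uniformly strongly
elliptic systems of any order $2m$ with coefficients in $\Wi(\hM)$. The
space $\Hul$ is the uniformly local version of $H^m_0$; the two agree
if $\Omega$ is relatively compact. The absence of polar boundary points
is only a normalization. See Section~\ref{sec.back} for the definitions.

\begin{theorem}\label{thm.main}
Let $\Omega\subset\hM$ be an open set without polar boundary points.
The following are equivalent.
\begin{enumerate}[(i)]
\item $\Omega$ is admissible.
\item For every $f\in\Wi(\hM)$, the solution $(1-\Delta)^{-1}f$ of the
Dirichlet problem belongs to $\Wi(\Omega)$.
\item For every $P$, if $u\in\Hul(\Omega)$ and $Pu\in\Wi(\Omega)$, then
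$u\in\Wi(\Omega)$.
\end{enumerate}
These conditions imply the following one.
\begin{enumerate}
\item[(iv)] For every $P$ and $k\ge0$, if $u\in H^m_0(\Omega)$ and
$Pu\in H^k(\Omega)$, then $u\in H^{k+2m}(\Omega)$ and
\begin{equation*}
 \|u\|_{H^{k+2m}(\Omega)}\le
 C_k\big(\|Pu\|_{H^k(\Omega)}+\|u\|_{L^2(\Omega)}\big).
\end{equation*}
\end{enumerate}
Conversely, if $H^\infty(\Omega)\subset L^\infty(\Omega)$, then
\textup{(iv)} for $P=-\Delta$ alone implies \textup{(i)--(iii)}.
\end{theorem}

Thus regularity for the Laplacian forces regularity for all strongly
elliptic systems. We also obtain a converse to the Dirichlet regularity
theorem of \cite{GN}.

\begin{corollary}\label{cor.bg}
Let $\Omega\subset\hM$ be an open set without polar boundary points.
The following are equivalent.
\begin{enumerate}[(i)]
\item $\Omega$ has an admissible defining function with $\inf\rho>0$;
that is, its metric completion is a manifold with boundary and bounded
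geometry.
\item The Laplacian satisfies the estimates of
Theorem~\ref{thm.main}\textup{(iv)}, and
$W^{1,1}(\Omega)\subset L^{n/(n-1)}(\Omega)$.
\end{enumerate}
\end{corollary}

The criterion is easy to apply. The cusp $\{|y|<x^a\}$, $a>1$, is
admissible exactly when $2a$ is an integer, and the cusp
$\{0<y<x^a\}$ exactly when $a$ is. The layer $\{0<x_n<h(x')\}$ is
admissible for every non-negative $h\in\Wi(\RR^{n-1})$, whatever its
zero set. So is every disjoint union of ellipsoids of bounded diameter.
A triangle has a polynomial defining function, but is not admissible.

The proof has three parts, which we now describe.

\subsubsection*{Bounded geometry at the scale $\rho$}
At the scale $\rho$, an admissible domain is uniformly smooth, so the
classical estimates hold in spaces weighted by powers of $\rho$. The
sign of the Hessian allows us to replace $\rho$ by an equivalent
function whose gradient is as small as we like where $\rho$ is small.
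Hence \emph{every} power of $\rho$ can be used as a weight. This proves
regularity for data that vanish to high order where $\rho$ does.

\subsubsection*{Polynomial solutions on quadrics}
General data are reduced to the previous ones by subtracting
approximate solutions $w^mp$, with $p$ a polynomial. We find $p$ by
inverting the map $V\mapsto P_0(q^mV)$ on homogeneous polynomials,
where $P_0$ is the frozen principal part of $P$ and $q$ is the
quadratic part of $w$. This map is invertible if $q\le0$ and $q\ne0$.

\subsubsection*{Taylor series at a critical point}
For the converse we take $w=(1-\Delta)^{-1}1$. If a limit $q$ of its
quadratic parts were indefinite, then $\Omega$ would contain a cone.
Harnack's inequality would produce a harmonic polynomial divisible by
$q$, and counting dimensions would produce data for which the solution
has no Taylor series.

\subsubsection*{Earlier results}
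Regularity on non-compact domains with uniformly smooth boundary goes
back to Browder \cite{Browder}; see \cite{AGN1,GN,Schick} for
manifolds. Singular domains are treated by a conformal change to
bounded geometry in \cite{AGN2}, which gives estimates in weighted
spaces.

The closest results in unweighted spaces concern outward cusps between
smooth arcs, studied by Ibuki \cite{Ibuki}, Grisvard \cite{Grisvard},
and Steux \cite{Steux}, and cuspidal edges, studied by Dauge
\cite{Dauge2}. The plan of combining a formal solution with weighted
estimates for the remainder, in the spirit of \cite{MP}, comes from
that literature. The new difficulty here is that the singularities
follow no model and may accumulate in an arbitrary way. The dimension
count that gives polynomial solutions on ellipsoids is classical, and
is usually associated with Fischer; see \cite{AGV,KS}.

Necessary conditions were known for given classes of singularities.
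For conical points they are due to Kondratiev \cite{Kondratiev} and
Dauge \cite{Dauge1}, whose analysis of polynomial data underlies the
last step in Section~\ref{sec.nec}. For graph domains, Maz'ya and
Shaposhnikova \cite{MS} give conditions in terms of Sobolev
multipliers. We know of no earlier characterization among all open sets.

Our result has two limitations. We prove necessity only for the
Laplacian, and we do not characterize property (iv) when
$H^\infty(\Omega)\not\subset L^\infty(\Omega)$. In that case (iv) can
hold on a domain that is not admissible (Subsection~\ref{ssec.needed}).

\subsubsection*{Contents of the paper}
Section~\ref{sec.back} fixes the notation and recalls the classical
facts that we use. Section~\ref{sec.prelim} describes the geometry of
admissible domains. We prove that admissibility is sufficient in
Section~\ref{sec.suff} and that it is necessary in
Section~\ref{sec.nec}. Section~\ref{sec.ex} contains the proof of
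Corollary~\ref{cor.bg} and the examples.

\section{Background material and notation}\label{sec.back}

The material of this section is standard. We write $A\lesssim B$ if
$A\le CB$ with a constant that does not depend on the points, indices,
or sections being estimated, and $A\simeq B$ if also $B\lesssim A$.

\subsection{Manifolds and function spaces}
Let $E\to\hM$ be a Hermitian vector bundle with a metric connection of
totally bounded curvature. We omit $E$ from the notation of spaces of
sections. Fix $r_0\le1$ smaller than half the injectivity radius. On
balls of radius $r_0$ we use normal coordinates and trivialize $E$ by
radial parallel transport. In these coordinates, the metric, the
connection, and the transition maps have uniformly bounded derivatives.
So covariant derivatives $\nabla^j$ and coordinate derivatives $\pa^j$
define uniformly equivalent norms. The volume of balls grows at most
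exponentially, and $\hM$ has a uniform partition of unity
$\{\phi_\gamma\}$; see \cite{GN,Schick}.

The spaces $H^k(\Omega)$ and $W^{k,\infty}(\Omega)$ are defined by
derivatives inside $\Omega$, with no extension property assumed, and
$H^\infty(\Omega):=\bigcap_kH^k(\Omega)$. The space $H^m_0(\Omega)$ is
the closure of $C_c^\infty(\Omega)$. We let $\Hul(\Omega)$ consist of
the sections $u$ for which the family $\{\phi_\gamma u\}$ is bounded in
$H^m_0(\Omega)$. A norm without subscript is that of $L^2(\Omega)$.

A point of $\pa\Omega$ is \emph{polar} if it has a neighborhood that
meets $\hM\setminus\Omega$ in a set of zero capacity. Adding all such
points to $\Omega$ gives an open set without polar boundary points and
with the same space $H^1_0$. The Dirichlet problem for the Laplacian is
therefore unchanged.

\subsection{Strongly elliptic operators}
From now on, $P$ is an operator of order $2m$ on $E$ with coefficients
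in $\Wi(\hM)$. We assume that its principal symbol satisfies
$\Re(\sigma_P(\xi)\eta,\eta)\ge c|\xi|^{2m}|\eta|^2$ with a fixed
$c>0$. It is given by a form
\begin{equation*}
 B(u,v)=\sum_{j,l\le m}\int(a_{jl}\nabla^ju,\nabla^lv),
 \qquad a_{jl}\in\Wi(\hM).
\end{equation*}
G{\aa}rding's inequality holds on $\hM$, and hence, for any $\Omega$,
\begin{equation}\label{eq.garding}
 \Re B(z,z)\ge c\|z\|_{H^m}^2-C\|z\|^2,\qquad z\in H^m_0(\Omega).
\end{equation}

Let $Z\subset\RR^n$ denote either the unit ball or the half-ball
$\{|z|<1,\ z_n>0\}$. We shall use the following local theorem
\cite{ADN,Nirenberg}.

\begin{proposition}\label{prop.local}
Let $P$ be a uniformly strongly elliptic system of order $2m$ on $Z$
with coefficients in $\Wi(Z)$. Let $v\in H^m(Z)$, with zero Dirichlet
data on the flat face if $Z$ is the half-ball. If $Pv\in H^k(Z)$, then
\begin{equation*}
 \|v\|_{H^{k+2m}(\frac34Z)}\le
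 C\big(\|Pv\|_{H^k(Z)}+\|v\|_{L^2(Z)}\big).
\end{equation*}
The constant depends on $P$ only through its ellipticity constant and
the bounds on its coefficients.
\end{proposition}

\subsection{Taylor's formula along paths}
Since $\Omega$ need not contain segments, we use Taylor's formula in
the following form. Let $u$ be smooth near a path of length $\ell$ from
$0$ to $y$ in $\RR^n$, with $|\pa^ku|\le A$ along the path. Let $T$ be
its Taylor polynomial of degree $<k$ at $0$. Repeated integration along
the path gives
\begin{equation}\label{eq.taylor}
 |\pa^j(u-T)(y)|\lesssim A\,\ell^{k-j},\qquad 0\le j\le k.
\end{equation}

\section{Preliminary results}\label{sec.prelim}

\emph{In this section and the next, $w$ is an admissible defining
function for $\Omega$.} Multiplying $w$ by a small constant, we may
assume that $-\frac12g\le\nabla^2w\le\frac12g$ and $\rho\le r_0/10$.
The definition of $\rho$ gives
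\begin{equation}\label{eq.wm}
 |\nabla^jw^m|\lesssim\rho^{(2m-j)_+},\qquad j\ge0.
\end{equation}

\subsection{Coordinates and coverings}
We first show that $\Omega$ is uniformly smooth at the scale $\rho$.

\begin{lemma}\label{lem.chart}
Let $x\in\Omega$ and $r=\rho(x)$. There is a diffeomorphism $\Phi_x$
from the ball or the half-ball $Z$ onto an open set
$U_x\subset\Omega\cap B(x,r)$ with the following properties.
\begin{enumerate}[(i)]
\item The map $r^{-1}\exp_x^{-1}\circ\,\Phi_x$ and its inverse have all
derivatives bounded independently of $x$.
\item We have $x\in\Phi_x(\frac14Z)$, and $\rho\simeq r$ on $U_x$.
\item If $Z$ is the half-ball, then $w\circ\Phi_x$ is a constant
multiple of $z_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W(y)=r^{-2}w(\exp_x(ry))$ for those $|y|<1$ that correspond to
points of $\Omega$. Then $W(0)+|\pa W(0)|^2=1$, and the derivatives of
$W$ of order at least two are bounded independently of $x$. Fix
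$a<1/100$, independent of $x$, such that $|\pa W-\pa W(0)|\le1/10$ along
every path in $\Omega$ of length at most $4a$ that starts at $0$. Note
that a path can leave $\Omega$ only where $W$ tends to zero.

If $W(0)\ge a/16$, then $W\ge a/40$ on each segment of length $a/32$
from $0$. So the ball of that radius lies in $\Omega$, and we take it
as $U_x$.

If $W(0)<a/16$, rotate so that $\pa W(0)$ points in the direction of
$y_n$. Move vertically from $0$ to $(0,a)$, then horizontally to
$(y',a)$ with $|y'|<a$, and then down. Along this path,
$0.8\le\pa_nW\le1.1$ and $|\pa_{y'}W|\le0.1$. Hence the first two legs
stay in $\Omega$ and end with $0.7a\le W\le1.3a$. On the third leg, $W$
decreases to zero within the distance $2a$. The third legs sweep out an
open set containing $0$. The map $y\mapsto(y',W(y))$ sends this set
diffeomorphically onto a set containing the half-ball of radius $a/2$.
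We obtain $\Phi_x$ by rescaling the inverse map on that half-ball.

In both cases $W+|\pa W|^2\simeq1$ on $U_x$, which completes the proof
of (ii). The bounds in (i) follow from the inverse function theorem.
\end{proof}

The flat face of a half-ball corresponds to points where $w=0$, which
lie outside $\Omega$. This has two consequences. First, sections in
$H^m_0(\Omega)$ have zero Dirichlet data on it. Second, a path in
$\Omega$ can leave $\Phi_x(tZ)$, $t<1$, only through the image of the
spherical face. Hence there is $\kappa>0$ such that $\Phi_x(\frac12Z)$
contains the ball of radius $\kappa$ about $x$ for the length metric of
$(\Omega,\rho^{-2}g)$.

Choose a maximal $\kappa$-separated family $\{x_i\}$ for that metric,
and put
\begin{equation*}
 r_i=\rho(x_i),\qquad U_i=U_{x_i},\qquad U_i'=\Phi_{x_i}(\tfrac34Z).
\end{equation*}
The sets $\Phi_{x_i}(\frac12Z)$ cover $\Omega$. If $U_i$ meets $U_l$,
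then $r_i\simeq r_l$. Comparing volumes shows that each $U_i$ meets
only a bounded number of the $U_l$. We thus obtain a partition of unity
$\{\chi_i\}$ on $\Omega$, with $\chi_i$ supported in $U_i'$ and
$|\nabla^j\chi_i|\lesssim r_i^{-j}$. Finally,
\begin{equation}\label{eq.overlap}
 U_i\cap U_l'\ne\emptyset\quad\Longrightarrow\quad
 U_i\cap U_l\text{ contains a ball of $\hM$ of radius}\simeq r_i.
\end{equation}
Indeed, $U_l$ contains a fixed $\rho^{-2}g$-neighborhood of $U_l'$, and
$Z$ contains balls of a fixed radius near each of its points.

For $U=U_i$ or $U=U_i'$, we use the scaled norms
\begin{equation*}
 [f]_{k,U}:=r_i^{-n/2}\sum_{j\le k}r_i^{j-k}\|\nabla^jf\|_{L^2(U)}.
\end{equation*}
They dominate $r_i^{-n/2}\|f\|_{H^k(U)}$, and
$[Pv]_{k,U}\lesssim[v]_{k+2m,U}$. In the chart $\Phi_{x_i}$, the
operator $r_i^{2m}P$ is strongly elliptic with uniformly bounded data.
So Proposition~\ref{prop.local} gives, for $v\in\Hul(\Omega)$,
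\begin{equation}\label{eq.local}
 [v]_{k+2m,U_i'}\lesssim
 [Pv]_{k,U_i}+r_i^{-k-2m-n/2}\|v\|_{L^2(U_i)}.
\end{equation}

\subsection{A Hardy inequality}
The next lemma uses only the second inequality in \eqref{eq.adm}.

\begin{lemma}\label{lem.hardy}
If $z\in H^l_0(\Omega)$, then
$\sum_{j\le l}\|\rho^{j-l}\nabla^jz\|\lesssim\|z\|_{H^l}$.
\end{lemma}

\begin{proof}
We have $\Delta w\le-c+C\rho^2$ on all of $\Omega$, and
\begin{equation*}
 \langle\nabla w,\nabla\rho^2\rangle
 =|\nabla w|^2+2\nabla^2w(\nabla w,\nabla w)\ge0.
\end{equation*}
Hence, for $a\ge1$, the field $X=\rho^{-2a}\nabla w$ satisfies
$|X|\le\rho^{1-2a}$ and $\dv X\le\rho^{-2a}(-c+C\rho^2)$. Let $\zeta$
be a smooth tensor with compact support in $\Omega$. From
$\int\dv(|\zeta|^2X)=0$ and the Cauchy--Schwarz inequality we obtain
\begin{equation*}
 \|\rho^{-a}\zeta\|\lesssim
 \|\rho^{1-a}\nabla\zeta\|+\|\rho^{1-a}\zeta\|.
\end{equation*}
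We apply this repeatedly to the derivatives of $z$, and conclude by
density.
\end{proof}

\subsection{Slowly varying weights}
The gradient of $\rho$ is bounded, but it need not be small. The first
inequality in \eqref{eq.adm} provides a better function. Its formula is
suggested by the maximum value of a concave quadratic polynomial, which
can be computed from the $2$-jet at any point.

\begin{lemma}\label{lem.slow}
For every $\epsilon>0$ there is $s\in\Wi(\Omega)$ such that
$\rho^2/2\le s\le C\rho^2$ and
\begin{equation}\label{eq.slow}
 |\nabla^js|\le(\epsilon+C_j\rho)\,s\,\rho^{-j},\qquad j\ge1.
\end{equation}
The constants $C$ and $C_j$ may depend on $\epsilon$.
\end{lemma}

\begin{proof}
Let $0<\lambda<1/2$. Choose a smooth function $\psi\ge1$ on
$[-\frac12,\frac12]$ with $\psi(h)=(\lambda-h)^{-1}$ for
$h\le\lambda/2$. Regard $H=\nabla^2w$ as a symmetric endomorphism and put
\begin{equation*}
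 s:=w+\tfrac12\langle\psi(H)\nabla w,\nabla w\rangle.
\end{equation*}
Then $s\in\Wi(\Omega)$ and $\rho^2/2\le s\le C\rho^2$. Differentiating,
\begin{equation*}
 \nabla s=(1+H\psi(H))\nabla w+O(\rho^2),\qquad
 \nabla^2s=(1+H\psi(H))H+O(\rho),
\end{equation*}
with remainders that depend on $\lambda$.

By \eqref{eq.adm}, there is $\delta>0$ such that $H\le\lambda/2$ where
$\rho<\delta$. At such points we have $1+H\psi(H)=\lambda\psi(H)$,
$\psi(H)\le2/\lambda$, and $-1\le\psi(H)H\le1$. Hence
\begin{equation*}
 |\lambda\psi(H)\nabla w|^2
 \le2\lambda\langle\psi(H)\nabla w,\nabla w\rangle\le4\lambda s,
 \qquad-\lambda\le\lambda\psi(H)H\le\lambda.
\end{equation*}
Since $s\ge\rho^2/2$, this proves \eqref{eq.slow} for $j=1,2$ where
$\rho<\delta$, provided that $\lambda$ is small enough. If $j\ge3$ or
$\rho\ge\delta$, then $s\rho^{1-j}$ is bounded below, and
\eqref{eq.slow} follows from $s\in\Wi(\Omega)$.
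\end{proof}

\section{Regularity on admissible domains}\label{sec.suff}

We now prove that (i) implies (iii) and (iv) in Theorem~\ref{thm.main}.

\subsection{Weighted estimates}
We begin with an energy estimate for weights that vary slowly at the
scale $\rho$.

\begin{lemma}\label{lem.energy}
There is $\epsilon_0>0$ with the following property. Let $\omega>0$ be
a smooth function on $\Omega$ such that
\begin{equation}\label{eq.omega}
 |\nabla^j\omega|\le(\epsilon_0+A\rho)\,\omega\,\rho^{-j},
 \qquad1\le j\le m.
\end{equation}
If $\omega v\in H^m_0(\Omega)$ and $\omega\rho^mPv\in L^2(\Omega)$, then
\begin{equation*}
 \|\omega\rho^{-m}v\|\le C\big(\|\omega\rho^mPv\|
 +\|\omega v\|_{L^2(\{\rho\ge\delta\})}\big),
\end{equation*}
where $C$ and $\delta>0$ depend on $\omega$ only through $A$.
\end{lemma}

\begin{proof}
Let $z,z'\in H^m_0(\Omega)$. Expand $B(\omega^{-1}z,\omega z')-B(z,z')$
by the Leibniz rule. Each term contains a derivative of $\omega$, and
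therefore contains at most $m-1$ derivatives of $z$ or of $z'$. By
\eqref{eq.omega} and Lemma~\ref{lem.hardy}, used with $l=m$ and
$l=m-1$, the difference is bounded by
\begin{equation*}
 C\epsilon_0\|z\|_{H^m}\|z'\|_{H^m}
 +C_A\big(\|z\|_{H^m}\|z'\|_{H^{m-1}}+\|z\|_{H^{m-1}}\|z'\|_{H^m}\big),
\end{equation*}
where $C$ is independent of $A$.

Now let $z=\omega v$. The identity
$B(\omega^{-1}z,\omega z')=(Pv,\omega z')$ holds for
$z'\in C_c^\infty(\Omega)$. Both sides are continuous in
$z'\in H^m_0(\Omega)$, the right one by Lemma~\ref{lem.hardy}. So we
may take $z'=z$. For small $\epsilon_0$, G{\aa}rding's inequality
\eqref{eq.garding} and interpolation in $H^m(\hM)$ give
\begin{equation*}
 \|\rho^{-m}z\|\lesssim\|z\|_{H^m}\lesssim\|\omega\rho^mPv\|+\|z\|.
\end{equation*}
Finally, $\|z\|\le\delta^m\|\rho^{-m}z\|+\|z\|_{L^2(\{\rho\ge\delta\})}$,
and the first term is absorbed if $\delta$ is small.
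\end{proof}

This gives regularity for data that vanish to order $k$ at the scale
$\rho$.

\begin{proposition}\label{prop.flat}
Let $k\ge0$.
\begin{enumerate}[(i)]
\item If $v\in H^m_0(\Omega)$, then
\begin{equation*}
 \sum_ir_i^n[v]_{k+2m,U_i'}^2\lesssim
 \sum_ir_i^n[Pv]_{k,U_i}^2+\|v\|^2.
\end{equation*}
\item If $v\in\Hul(\Omega)$ and $\sup_i[Pv]_{k,U_i}<\infty$, then
$\sup_i[v]_{k+2m,U_i'}<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $s$ from Lemma~\ref{lem.slow} and put
$\omega=(s+\tau)^{-(k+m)/2}$, $\tau>0$. Then $\omega\in\Wi(\Omega)$. If
$\epsilon$ is small enough in terms of $k$, then \eqref{eq.omega} holds
with $A$ independent of $\tau$. Letting $\tau\to0$ in
Lemma~\ref{lem.energy}, we obtain
\begin{equation*}
 \|\rho^{-k-2m}v\|\lesssim\|\rho^{-k}Pv\|+\|v\|.
\end{equation*}
We conclude by summing the squares of \eqref{eq.local} with the factors
$r_i^n$.

(ii) Fix $i$ and let $d=\dist(\cdot,x_i)$ in $\hM$. Using the uniform
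partition of unity, choose a smooth function $\theta$ on $\hM$ that
equals $d^2$ where $d<r_0/2$ and satisfies $\theta\simeq e^d$ and
$|\nabla^j\theta|\lesssim\theta$ elsewhere. Put
\begin{equation*}
 b=s+r_i^2+\epsilon^2\theta,\qquad\omega=b^{-K}.
\end{equation*}
We first choose $K$ large in terms of $k$, $m$, $n$, and the volume
growth of $\hM$. We then choose $\epsilon$ small and take $s$ from
Lemma~\ref{lem.slow}.

Where $d<r_0/2$, we have $|\nabla(\epsilon^2\theta)|\le2\epsilon\sqrt b$
and $|\nabla^2(\epsilon^2\theta)|\lesssim\epsilon^2$. Since
$b\ge\rho^2/2$, it follows that $b$ satisfies \eqref{eq.slow}, with a
fixed multiple of $\epsilon$ in place of $\epsilon$. Hence
\eqref{eq.omega} holds, with $A$ independent of $i$. Moreover, $b$ is
comparable to a constant on each $U_l$, and $b\simeq r_i^2$ on $U_i$.

The weight $\omega$ and its derivatives decay like $e^{-Kd}$. So
$\omega v\in H^m_0(\Omega)$, and
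$\|\omega v\|_{L^2(\{\rho\ge\delta\})}\lesssim1$ uniformly in $i$. The
assumption on $Pv$ gives
\begin{equation*}
 \|\omega\rho^mPv\|^2\lesssim\int_\Omega b^{-2K}\rho^{2k+2m}
 \lesssim\int_{\hM}(r_i^2+\epsilon^2\theta)^{k+m-2K}
 \lesssim r_i^{2k+2m+n-4K}.
\end{equation*}
Lemma~\ref{lem.energy} now yields
$\|v\|_{L^2(U_i)}\lesssim r_i^{k+2m+n/2}$. We conclude by
\eqref{eq.local}.
\end{proof}

\subsection{Polynomial solutions on quadrics}
Let $\mathcal P_d$ be the space of homogeneous polynomials of degree
$d$ on $\RR^n$ with values in a fiber of $E$, and let
$\mathcal P_{<k}=\bigoplus_{d<k}\mathcal P_d$.

\begin{lemma}\label{lem.fischer}
Let $P_0$ be a homogeneous, strongly elliptic system of order $2m$ with
constant coefficients. Let $q\le0$ be a non-zero quadratic form. Then
$V\mapsto P_0(q^mV)$ is a bijection of $\mathcal P_d$ for every $d$.
\end{lemma}

\begin{proof}
The map $p\mapsto P_0((1+q)^mp)$ of $\mathcal P_{<k}$ to itself is block
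triangular, and its diagonal blocks are the maps in the statement. So
it suffices to show that it is injective.

Suppose that $v=(1+q)^mp$ satisfies $P_0v=0$. The domain $D=\{q>-1\}$
lies in a slab, so $\|z\|_{H^m(D)}\lesssim\|\nabla^mz\|_{L^2(D)}$ on
$H^m_0(D)$. Put $\omega=\exp(-\epsilon\sqrt{1+|y|^2})$ and
$z=\omega v\in H^m_0(D)$. Integration by parts and Plancherel's theorem
give
\begin{equation*}
 0=\Re(P_0v,\omega^2v)_{L^2(D)}\ge
 c\|\nabla^mz\|_{L^2(D)}^2-C\epsilon\|z\|_{H^m(D)}^2.
\end{equation*}
For small $\epsilon$ this forces $z=0$, and hence $p=0$.
\end{proof}

For $x\in\Omega$, we regard polynomials as sections near $x$ by means
of the normal coordinates at $x$. Define
$A_x\colon\mathcal P_{<k}\to\mathcal P_{<k}$ by letting $A_xp$ be the
Taylor polynomial of $P(w^mp)$ of degree $<k$ at $x$. We use two norms,
\begin{equation*}
 |p|:=\sum_{j<k}|\pa^jp(0)|,\qquad
 |p|_r:=\sum_{j<k}r^j|\pa^jp(0)|.
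\end{equation*}

\begin{lemma}\label{lem.jets}
There is $\delta_k>0$ such that, if $r=\rho(x)<\delta_k$, then $A_x$ is
invertible and
\begin{equation*}
 |p|\lesssim|A_xp|,\qquad|p|_r\lesssim|A_xp|_r.
\end{equation*}
\end{lemma}

\begin{proof}
Let $A^{d'd}\colon\mathcal P_d\to\mathcal P_{d'}$ be the blocks of
$A_x$. The block $A^{d'd}$ involves only the derivatives $\pa^jw^m(x)$
with $j\le2m+d'-d$. So \eqref{eq.wm} gives
\begin{equation}\label{eq.blocks}
 |A^{d'd}|\lesssim r^{(d-d')_+}.
\end{equation}
In the same way, $A^{dd}V=P_0(q^mV)+O(r)|V|$, where $P_0$ is the
principal part of $P$ frozen at $x$ and
$q(y)=\frac12\nabla^2w(x)(y,y)$.

The operators $P_0$ lie in a compact set of strongly elliptic systems.
By \eqref{eq.adm}, as $r\to0$ the forms $q$ approach a compact set of
non-zero, non-positive forms. Lemma~\ref{lem.fischer} thus shows that
the blocks $A^{dd}$ have uniformly bounded inverses for small $r$.

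In the norm $|\cdot|$, the blocks with $d'>d$ are bounded and those
with $d'<d$ are $O(r)$, by \eqref{eq.blocks}. Passing to the norm
$|\cdot|_r$ multiplies $A^{d'd}$ by $r^{d'-d}$. Then the blocks with
$d'<d$ are bounded and those with $d'>d$ are $O(r)$. In either norm,
$A_x$ is within $O(r)$ of a triangular operator with a uniformly
bounded inverse.
\end{proof}

\subsection{Approximate solutions}
We now glue the local polynomial solutions. The first bound in
Lemma~\ref{lem.jets} controls their size, and the second one shows that
neighboring solutions almost agree.

\begin{proposition}\label{prop.approx}
Let $k\ge0$, let $f$ be a section over $\Omega$ that belongs to
$H^k(U_i)$ for each $i$, and put
\begin{equation*}
 F_i:=\sum_{U_l\cap U_i\ne\emptyset}r_l^{-n/2}\|f\|_{H^k(U_l)}.
\end{equation*}
There are polynomials $p_i\in\mathcal P_{<k}$, in the normal
coordinates at $x_i$, such that $u_0:=\sum_i\chi_iw^mp_i$ satisfies
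\begin{equation*}
 |p_i|+[u_0-w^mp_i]_{k+2m,U_i}+[f-Pu_0]_{k,U_i}\lesssim F_i.
\end{equation*}
\end{proposition}

\begin{proof}
For $k=0$ we take $p_i=0$. Let $k\ge1$. For any $p\in\mathcal P_{<k}$,
the derivatives of $P(w^mp)$ on $U_i$ are $O(|p|)$. So \eqref{eq.taylor}
gives
\begin{equation}\label{eq.rem}
 [P(w^mp)-A_{x_i}p]_{k,U_i}\lesssim|p|.
\end{equation}

If $r_i<\delta_k$, let $T_i\in\mathcal P_{<k}$ be the polynomial for
which all coordinate derivatives of $f-T_i$ of order $<k$ have mean
zero on $U_i$. The Poincar\'e inequality on $U_i$ and the equivalence
of norms on polynomials give
\begin{equation*}
 [f-T_i]_{k,U_i}+|T_i|\lesssim r_i^{-n/2}\|f\|_{H^k(U_i)}.
\end{equation*}
Put $p_i=A_{x_i}^{-1}T_i$. If $r_i\ge\delta_k$, put $p_i=0$. In both
cases, $g_i:=f-P(w^mp_i)$ satisfies
\begin{equation}\label{eq.gi}
 |p_i|+[g_i]_{k,U_i}\lesssim r_i^{-n/2}\|f\|_{H^k(U_i)}.
\end{equation}
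This follows from Lemma~\ref{lem.jets} and \eqref{eq.rem} in the first
case, and is obvious in the second.

Let $U_l'$ meet $U_i$, and put $h=p_l-p_i$. We claim that
\begin{equation}\label{eq.diff}
 [w^mh]_{k+2m,U_i}\lesssim F_i.
\end{equation}
By \eqref{eq.gi}, all derivatives of $h$ are $O(F_i)$ on $U_i$. This
proves the claim if $r_i\ge\delta_k$. Suppose that $r=r_i<\delta_k$,
and let $\bar h$ be the Taylor polynomial of $h$ of degree $<k$ at
$x_i$. Then $|\bar h|\lesssim F_i$ and
$|\nabla^j(h-\bar h)|\lesssim r^{k-j}F_i$ on $U_i$ for all $j$. By
\eqref{eq.wm},
\begin{equation}\label{eq.hbar}
 [w^m(h-\bar h)]_{k+2m,U_i}\lesssim F_i.
\end{equation}
On the ball provided by \eqref{eq.overlap}, we have $P(w^mh)=g_i-g_l$.
Thus \eqref{eq.rem}, \eqref{eq.gi}, and \eqref{eq.hbar} show that the
polynomial $A_{x_i}\bar h$ has root mean square $O(r^kF_i)$ on that
ball. Its radius is comparable to $r$, so
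$|A_{x_i}\bar h|_r\lesssim r^kF_i$. Lemma~\ref{lem.jets} gives
$|\bar h|_r\lesssim r^kF_i$, and then \eqref{eq.wm} gives
$[w^m\bar h]_{k+2m,U_i}\lesssim F_i$. This proves \eqref{eq.diff}.

On $U_i$ we have
\begin{equation*}
 u_0-w^mp_i=\sum_l\chi_lw^m(p_l-p_i),\qquad
 f-Pu_0=g_i-P(u_0-w^mp_i).
\end{equation*}
The proposition follows from \eqref{eq.gi} and \eqref{eq.diff}.
\end{proof}

\subsection{The regularity theorem}
We can now combine the two constructions.

\begin{theorem}\label{thm.suff}
An admissible open set has the properties \textup{(iii)} and
\textup{(iv)} of Theorem~\ref{thm.main}.
\end{theorem}

\begin{proof}
Let $f=Pu$, and let $u_0$ be given by Proposition~\ref{prop.approx}. By
Lemma~\ref{lem.chart}(iii), each term $\chi_iw^mp_i$ belongs to
$H^m_0(\Omega)$, and its norm there is $O(r_i^{n/2}F_i)$.

Suppose first that $u\in H^m_0(\Omega)$ and $f\in H^k(\Omega)$. Then
$\sum_ir_i^nF_i^2\lesssim\|f\|_{H^k}^2$. Since the supports have bounded
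overlap, the series for $u_0$ converges in $H^m_0(\Omega)$.
Proposition~\ref{prop.approx} gives
$\|u_0\|_{H^{k+2m}}\lesssim\|f\|_{H^k}$. Applying
Proposition~\ref{prop.flat}(i) to $v=u-u_0$, we obtain
\begin{equation*}
 \|v\|_{H^{k+2m}}^2\lesssim\sum_ir_i^nF_i^2+\|v\|^2
 \lesssim\|f\|_{H^k}^2+\|u\|^2.
\end{equation*}
This proves (iv).

Suppose now that $u\in\Hul(\Omega)$ and $f\in\Wi(\Omega)$. Then the
$F_i$ are bounded and $u_0\in\Hul(\Omega)$.
Proposition~\ref{prop.flat}(ii), applied to $u-u_0$, shows that
$[u-w^mp_i]_{k+2m,U_i'}$ is bounded in $i$. The Sobolev embedding in the
chart $\Phi_{x_i}$ gives
\begin{equation*}
 |\nabla^j(u-w^mp_i)|\lesssim r_i^{k+2m-j}\quad\text{on }U_i',
 \qquad j<k+2m-n/2.
\end{equation*}
The derivatives of $w^mp_i$ are uniformly bounded, and $k$ is
arbitrary. This proves (iii).
\end{proof}

\section{Regularity implies admissibility}\label{sec.nec}

\emph{In this section, $\Omega$ is an arbitrary open set without polar
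boundary points.} Let $G=(1-\Delta)^{-1}$ be the resolvent of the
Dirichlet Laplacian. It preserves positivity and acts on bounded
functions. If $f$ is bounded, then $Gf\in H^1_{0,\mathrm{ul}}(\Omega)$ by
Caccioppoli's inequality, and $(1-\Delta)Gf=f$. We put
\begin{equation*}
 w:=G1,\qquad\text{so that}\qquad
 0<w\le1,\quad\Delta w=w-1,\quad|Gf|\le\|f\|_{L^\infty}\,w.
\end{equation*}

\begin{theorem}\label{thm.nec}
If $G$ maps $\Wi(\hM)$ to $\Wi(\Omega)$, then $w$ is an admissible
defining function.
\end{theorem}

The proof occupies the next three subsections.

\subsection{The defining function}
By assumption, $w\in\Wi(\Omega)$. Its extension by zero is locally in
$H^1(\hM)$ and has a bounded gradient, so it has a Lipschitz
representative. This representative vanishes outside $\Omega$, except
on a set of zero capacity \cite[Theorem~4.5]{HKM}. Since there are no
polar boundary points, it vanishes everywhere outside $\Omega$. It
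follows that $Gf$ tends to zero at $\pa\Omega$ for every bounded $f$.
Also, by the closed graph theorem, $G$ maps bounded sets of $\Wi(\hM)$
to bounded sets of $\Wi(\Omega)$.

The second inequality in \eqref{eq.adm} follows from $\Delta w=w-1$.
\emph{Assume that the first one fails.} Then there are points
$x_j\in\Omega$ with $\rho(x_j)\to0$ such that, in normal coordinates at
$x_j$, the forms $\frac12\nabla^2w(x_j)$ converge to a quadratic form
$q$ that takes a positive value. Let $\Delta_0$ be the Euclidean
Laplacian. Since $\Delta_0q=-1$, the form $q$ is indefinite.

Choose a unit vector $e$ with $q(e)>0$. After passing to a subsequence
and changing the sign of $e$, we may assume that $\pa_ew(x_j)\ge0$. For
a fixed small $t_0$ and large $j$, Taylor's formula gives
\begin{equation}\label{eq.ray}
 w(te)\ge w(x_j)+\tfrac12q(e)t^2,\qquad0\le t\le t_0,
\end{equation}
as long as the segment stays in $\Omega$. So the whole segment lies in
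$\Omega$. Let $K$ be the component of the cone $\{q>0\}$ that contains
$e$.

\subsection{Taylor series at a critical point}
Let $(f_j)$ be a bounded sequence of real functions in $\Wi(\hM)$ whose
Taylor series at $x_j$ is a fixed series $F=\sum_dF_d$. Put $u_j=Gf_j$.
After passing to a subsequence, the Taylor coefficients of $u_j$ at
$x_j$ converge to those of a formal series $S=\sum_dS_d$. Here $F_d$ and
$S_d$ are homogeneous of degree $d$.

\begin{lemma}\label{lem.leading}
Suppose that $S_l=0$ for all $l<d$. Then $q$ divides $S_d$. In
particular, $S_d=0$ if $d<2$. If $d\ge2$, then $-\Delta_0S_d=F_{d-2}$.
\end{lemma}

\begin{proof}
The last assertion follows by comparing the terms of degree $d-2$ in
$(1-\Delta)u_j=f_j$. Indeed, in normal coordinates the coefficients of
$\Delta$ have uniformly bounded derivatives, and its principal part at
the origin is $\Delta_0$.

Let $\xi\in\pa K$ with $\nu:=\pa q(\xi)\ne0$, and let $\eta>0$ be
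small. Then $\xi+\eta\nu\in K$ and $q(\xi-\eta\nu)<0$. Let $\Gamma$ be
a path that follows the segment from $0$ to $e$, continues inside $K$
to $\xi+\eta\nu$, and ends with the segment from there to
$\xi-\eta\nu$. As long as the dilated path $r\Gamma$ stays in $\Omega$,
formula \eqref{eq.taylor} gives, for $y\in\Gamma$,
\begin{equation}\label{eq.expand}
 w(ry)=r^2q(y)+O(r^3)+o(1),\qquad
 u_j(ry)=r^dS_d(y)+O(r^{d+1})+o(1).
\end{equation}
Here $o(1)$ tends to zero as $j\to\infty$ with $r$ fixed.

Take $r$ small and then $j$ large. By \eqref{eq.ray} and
\eqref{eq.expand}, the path $r\Gamma$ stays in $\Omega$ up to
$r(\xi+\eta\nu)$. It must leave $\Omega$ on its last segment, since $w$
cannot become negative. At the first exit point $ry$, the function
$u_j$ tends to zero, and $|y-\xi|\le\eta|\nu|$. We let $j\to\infty$,
then $r\to0$, and then $\eta\to0$ in \eqref{eq.expand}. This gives
$S_d(\xi)=0$.

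If $q$ has rank two, it is a product of two independent linear forms,
and $\pa K$ contains an open piece of each of the two hyperplanes. If
the rank is larger, then $q$ is irreducible and $\pa K$ contains an open
piece of the smooth part of $\{q=0\}$. In both cases, a polynomial that
vanishes on these pieces is divisible by $q$.
\end{proof}

\begin{lemma}\label{lem.harmonic}
There is a non-zero homogeneous harmonic polynomial divisible by $q$.
\end{lemma}

\begin{proof}
Let $\rho(x_j)\le t\le t_0$. Along paths in $\Omega$ of length at most
$2t$ that start at $x_j$, we have $|\nabla w|\lesssim t$. Together with
\eqref{eq.ray}, this shows that $B(te,ct)\subset\Omega$ for a fixed
small $c>0$.

Let $f_j$ be given, in the normal coordinates at $x_j$, by a fixed
non-zero, non-negative test function supported in $B(t_0e,ct_0/4)$.
Then $F=0$. Comparison with the Dirichlet problem in $B(t_0e,ct_0)$
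shows that $u_j$ is bounded below at the point $(1-c/2)t_0e$, uniformly
in $j$. We apply Harnack's inequality along a chain of
$O(\log(1/t))$ balls from this point to $te$. We obtain $c_1>0$ and $N$,
independent of $j$, such that
\begin{equation*}
 u_j(te)\ge c_1t^N,\qquad\rho(x_j)\le t\le t_0/2.
\end{equation*}
If $S$ were zero, Taylor's formula on the segment would give
$\limsup_ju_j(te)=O(t^l)$ for every $l$, which is impossible. Hence
$S\ne0$. By Lemma~\ref{lem.leading}, its lowest non-zero term is
harmonic and divisible by $q$.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem~\ref{thm.nec}]
Let $d\ge2$ be the least degree of a polynomial as in
Lemma~\ref{lem.harmonic}. The map $V\mapsto\Delta_0(qV)$ on real
homogeneous polynomials of degree $d-2$ is not injective, so it is not
surjective. Choose $F$ outside its range. Let $f_j$ equal $F$ near the
origin of the normal coordinates at $x_j$, multiplied by a fixed
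cut-off function.

Consider the corresponding series $S$. If its lowest non-zero term had
degree less than $d$, then that term would be harmonic and divisible by
$q$, by Lemma~\ref{lem.leading}. This contradicts the choice of $d$.
Hence $S_l=0$ for $l<d$. The same lemma now gives $S_d=qV$ and
$-\Delta_0(qV)=F$, which contradicts the choice of $F$. So
\eqref{eq.adm} holds.
\end{proof}

We are now in a position to prove the theorem stated in the
Introduction.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Theorem~\ref{thm.suff} shows that (i) implies (iii) and (iv). Clearly
(iii) implies (ii), and Theorem~\ref{thm.nec} shows that (ii) implies
(i).

Assume finally that (iv) holds for $-\Delta$ and that
$H^\infty(\Omega)\subset L^\infty(\Omega)$. Let $f\in\Wi(\hM)$ and
$u=Gf$. If $\chi$ is a cut-off function supported in a ball of radius
$r_0$, then $\chi u\in H^1_0(\Omega)$ and
\begin{equation*}
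 \Delta(\chi u)=\chi(u-f)+2\langle\nabla\chi,\nabla u\rangle+u\Delta\chi.
\end{equation*}
Induction with nested cut-off functions shows that the family
$\{\phi_\gamma u\}$ is bounded in every $H^k(\Omega)$. The inclusion
$H^\infty(\Omega)\subset L^\infty(\Omega)$ is continuous, by the closed
graph theorem. Applying it to the coordinate derivatives of
$\phi_\gamma u$, we obtain $u\in\Wi(\Omega)$. This is (ii).
\end{proof}

\section{Bounded geometry and examples}\label{sec.ex}

\subsection{An analytic characterization of bounded geometry}
We first explain the wording of Corollary~\ref{cor.bg}(i).

\begin{remark}\label{rem.bg}
If $\inf\rho>0$, the charts of Lemma~\ref{lem.chart} have a fixed size.
They make the metric completion of $\Omega$ into a manifold with
boundary that has a uniform collar. Its second fundamental form is the
restriction of $\pm\nabla^2w/|\nabla w|$, so it has bounded derivatives.
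The completion thus has bounded geometry in the sense of
\cite{AGN1,Schick}. Conversely, on such a manifold a smooth truncation
of the distance to the boundary is a defining function with
$\inf\rho>0$, and \eqref{eq.adm} is then vacuous.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor.bg}]
Assume (i). The estimates hold by Theorem~\ref{thm.suff}. The Sobolev
inequality follows by summing over the sets $U_i$, which now have a
fixed size.

Assume (ii). Applying the Sobolev inequality to powers of $|u|$ and
iterating, as in the proof of \cite[Theorem~7.10]{GT}, we obtain the
usual higher embeddings. In particular,
$H^\infty(\Omega)\subset L^\infty(\Omega)$. By Theorem~\ref{thm.main},
$\Omega$ has an admissible defining function $w$.

Let $d_\Omega$ be the length metric of $\Omega$, and let $V_x(t)$ be
the volume of $\{d_\Omega(x,\cdot)<t\}$. The Sobolev inequality for
$(t-d_\Omega(x,\cdot))_+$ gives $t\,V_x(t/2)^{1-1/n}\lesssim V_x(t)$ for
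$t\le r_0$. Iterating this, and using that $V_x(t)\simeq t^n$ as
$t\to0$ for fixed $x$, we obtain
\begin{equation}\label{eq.volume}
 V_x(t)\ge ct^n,\qquad x\in\Omega,\quad t\le r_0.
\end{equation}

Suppose that $\rho(x_j)\to0$. We may assume that
$\frac12\nabla^2w(x_j)$ converges to a form $q$, which is non-positive
and non-zero by \eqref{eq.adm}. If $d_\Omega(x_j,y)<t$, then
\eqref{eq.taylor} gives $0<w(y)=q(y)+O(t^3)+o(1)$. Hence
\begin{equation*}
 \limsup_jV_{x_j}(t)\lesssim
 \operatorname{vol}\{y\in\RR^n:|y|\le t,\ -q(y)\le Ct^3\}
 \lesssim t^{n+1/2}.
\end{equation*}
This contradicts \eqref{eq.volume} for small $t$. So $\inf\rho>0$.
\end{proof}

\subsection{Examples of admissible domains}
In the examples, $\hM=\RR^n$.

\begin{example}[Pinched layers]
Let $0\le h\in\Wi(\RR^{n-1})$ and $\Omega=\{0<x_n<h(x')\}$. Put
$w=x_n(h-x_n)$. Then $\rho^2\ge w+(\pa_nw)^2\ge h^2/4$. Also,
$|\nabla h|^2\lesssim h$, since $h\ge0$ has a bounded Hessian. Hence
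$\nabla^2w\to-2\,dx_n^2$ as $\rho\to0$, and $\Omega$ is admissible. The
set $\{h=0\}$, along which the layer is pinched, can be any closed
subset of $\RR^{n-1}$.
\end{example}

\begin{example}[Ellipsoids]
Let $\Omega$ be a disjoint union of ellipsoids of bounded diameter. On
an ellipsoid with semi-axes $a_1\le\dots\le a_n$, put
$w=a_1^2(1-\sum_ly_l^2/a_l^2)$. Then $-2\le\nabla^2w\le0$ and
$\Delta w\le-2$, so $\Omega$ is admissible.

No other shape can be shrunk in this way. Let $D$ be a smooth, bounded,
connected domain, and suppose that a disjoint union of translates of
the sets $t_jD$, $t_j\to0$, is admissible. The rescaled defining
functions $t_j^{-2}w(t_j\,\cdot)$ vanish on $\pa D$ and have bounded
Hessians, and their third derivatives tend to zero. A subsequence
converges to a quadratic polynomial that vanishes on $\pa D$ and is not
zero, by \eqref{eq.adm}. So $D$ is an ellipsoid.
\end{example}

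\begin{example}[Plane cusps]\label{ex.cusp}
Let $\Omega\subset\RR^2$ be bounded and smooth except at the origin,
near which it is given by $x>0$ and $y_-(x)<y<y_+(x)$. Assume that
$y_-<y_+$ are smooth for $x>0$ and are $C^1$ up to $0$, with
$y_\pm(0)=y_\pm'(0)=0$. Then \emph{$\Omega$ is admissible if, and only
if, $y_++y_-$ and $y_+y_-$ are smooth up to $x=0$.}

If they are, we take $w=(y_+-y)(y-y_-)$ near the origin, where its
Hessian is $-2\,dy^2$. Conversely, let $w$ be admissible. The length
metric of the cusp is equivalent to the Euclidean one, so $w$ extends
smoothly to a neighborhood of the origin \cite{Whitney}. Since $w$
vanishes on both arcs, we have $dw(0)=0$ and $\pa_x^2w(0)=0$. Hence
$\pa_y^2w(0)<0$, by \eqref{eq.adm}. By Malgrange's preparation theorem
\cite[Theorem~7.5.5]{Hormander}, $w$ is a non-vanishing multiple of
$y^2+\alpha(x)y+\beta(x)$, with $\alpha$ and $\beta$ smooth. Thus
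$y_++y_-=-\alpha$ and $y_+y_-=\beta$.
\end{example}

\subsection{The embedding assumption is needed}\label{ssec.needed}
We end with a domain that is not admissible, but on which the Laplacian
satisfies all the estimates of Theorem~\ref{thm.main}(iv). It is a cusp
so thin that the Sobolev norms do not detect the singularity of its
center line.

Let $\Omega_0\subset\{x>0\}$ be a domain as in Example~\ref{ex.cusp}
that is given by $|y|<e^{-1/x}$ for $x<1/4$. It is admissible. On the
cusp, the field $X=\pa_x+yx^{-2}\pa_y$ is bounded and tangent to the
two arcs, and $\dv(x^{-a}X)=x^{-a-2}(1-ax)$. We integrate
$\dv(x^{-a}|f|^2X)$ over the part of the cusp where $x>t$, with
$a=2j-2$. The boundary term at $x=t$ has the favorable sign, and we
obtain $\|x^{-j}f\|\lesssim\|x^{2-j}\nabla f\|+\|f\|_{H^1}$. By
induction,
\begin{equation}\label{eq.cusp}
 \|x^{-j}f\|_{L^2(\Omega_0)}\le C_j\|f\|_{H^j(\Omega_0)},\qquad j\ge0.
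\end{equation}

Let $\chi$ be a cut-off function supported in $(-1,1)$ and equal to one
near $0$. For $0<\tau\le1/8$, put $b_\tau(x)=\chi(x/\tau)x^{5/2}$, so
that $|b_\tau^{(j)}|\le C_j\tau^{1/2}x^{2-j}$. Let $\Omega_\tau$ be the
image of $\Omega_0$ under the shear $(x,y)\mapsto(x,y+b_\tau(x))$. By
\eqref{eq.cusp}, the shear identifies the spaces $H^k$ and $H^1_0$ of
the two domains. It transforms $\Delta$ into $\Delta+R_\tau$, where
\begin{equation*}
 R_\tau=-2b_\tau'\pa_x\pa_y+(b_\tau')^2\pa_y^2-b_\tau''\pa_y.
\end{equation*}
Again by \eqref{eq.cusp}, the norm of
$R_\tau\colon H^{k+2}(\Omega_0)\to H^k(\Omega_0)$ is at most
$C_k\tau^{1/2}$.

By Theorem~\ref{thm.suff}, the map
$\Delta\colon H^{k+2}(\Omega_0)\cap H^1_0(\Omega_0)\to H^k(\Omega_0)$ is
an isomorphism. Hence so is $\Delta+R_\tau$, if $\tau$ is small in
terms of $k$. For such $\tau$, the estimate of order $k$ holds on
$\Omega_\tau$. Now $\Omega_{1/8}$ agrees with every $\Omega_\tau$ near
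the origin and is smooth elsewhere. Using cut-off functions and
induction on $k$, we conclude that all the estimates hold on
$\Omega_{1/8}$. However, this domain has $y_++y_-=2x^{5/2}$ near the
origin, so it is not admissible, by Example~\ref{ex.cusp}.

\end{document}
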